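\documentclass[11pt]{article}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\uhp}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\rev}{\mathrm{R}}

\title{A short proof of Loewner energy reversibility\\ via Hadamard's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove directly from the Loewner equation that the Loewner energy of a chord is the same in both directions, a theorem due to Yilin Wang. By Hadamard's variational formula, the boundary Poisson kernels of the forward and the reversed Loewner chains have the same inner products in $L^2(dt)$. The resulting isometry carries an explicit function, built from the forward chain, to the derivative of the reversed driving function. The argument works with the given chord itself, without approximation by other curves, and needs only textbook complex analysis.
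\end{abstract}

\section{Introduction}

Loewner's equation encodes a chord by a real function, and the Dirichlet energy of that function is known as the Loewner energy of the chord \cite{FS,W1}. This note gives an elementary proof of its basic symmetry.

Consider a \textit{chord} $\gamma$ in the upper half-plane $\uhp$ from $0$ to $\infty$, that is, a simple curve in $\uhp$ whose ends tend to these two points. Write $g_t$ for the conformal map from $\uhp\setminus\gamma((0,t])$ onto $\uhp$ with $g_t(z)-z\to0$ at infinity. We use the capacity parameterization $\gamma:(0,T)\to\uhp$, in which $g_t(z)=z+2t/z+O(z^{-2})$.\footnote{Usually $T=\infty$. If $T<\infty$, then the driving function is unbounded because $\gamma$ is, and the energy is infinite. The proof treats both cases at once.} The \textit{driving function} is $\lambda_t:=g_t(\gamma(t))$, and the \textit{Loewner energy} is
\[
I(\gamma):=\frac12\int_0^T\dot\lambda_t^2\,dt,
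\]
with $I(\gamma)=\infty$ unless $\lambda$ is absolutely continuous on compact subintervals of $[0,T)$. Dilations of $\gamma$ do not affect this number. For a chord between distinct prime ends $a,b$ of a simply connected domain $D\subsetneq\C$, one may therefore set $I_{D;a,b}(\gamma):=I(\varphi(\gamma))$, where $\varphi$ is any conformal map from $(D;a,b)$ to $(\uhp;0,\infty)$.

\begin{thm}[Reversibility]\label{thm:main}
Every chord $\gamma$ in $D$ from $a$ to $b$ satisfies
\[
I_{D;a,b}(\gamma)=I_{D;b,a}(\gamma^\rev)\in[0,\infty],
\]
where $\gamma^\rev$ denotes $\gamma$ traversed from $b$ to $a$.
\end{thm}

We know of three earlier proofs; see \cite{W3} for a recent account. Wang \cite{W1} discovered the theorem and derived it from Zhan's reversibility of the Schramm--Loewner evolution SLE$_\kappa$ \cite{Zhan}, through large deviations as $\kappa\to0$. In \cite{W2} she expressed the energy by Dirichlet integrals of uniformizing maps. That identity is established first for piecewise linear driving functions, then extended by approximation, and finally put into a form with no marked point on the curve.

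The most direct of the three is due to Sung \cite{Sung}. He extends the two-curve commutation relation of \cite{W1} to an inequality for curves that meet, and uses it to reverse, one arc at a time, an energy minimizer through finitely many points of $\gamma$. The points are then made dense. His limits rely on the compactness of sets of chords with bounded energy \cite{PW}, which comes from the theory of quasiconformal maps.

The proof below uses no commutation relation, minimizers, compactness of chords, quasiconformal maps or probability. It quotes no result about Loewner energy, not even on the regularity of finite-energy chords. Its inputs are the Loewner equation, the maximum principle and the classical distortion estimates.

\subsection{Proof overview}

Let $\iota(z)=-1/z$ and $\tilde\gamma:=\iota(\gamma^\rev)$. The theorem amounts to $I(\tilde\gamma)=I(\gamma)$. Put $f_t:=g_t-\lambda_t$, and let $\phi$ map each side of $\gamma$ conformally onto $\uhp$, fixing $0$ and $\infty$. We work with one function and one linear operator:
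\begin{equation}\label{eq:def}
U_\gamma(z):=\frac{\phi''(z)}{\phi'(z)}-\frac1z,
\qquad
\E_\gamma\alpha(z):=\int_0^T\alpha_t\,e_t(z)\,dt,
\quad\text{where } e_t:=\frac{f_t'}{f_t^2}.
\end{equation}
Here $\alpha$ belongs to the real Hilbert space $L^2(0,T)$, whose norm we write as $\|\cdot\|$. For real $z$, the number $e_t(z)$ is a boundary Poisson kernel between $z$ and the tip $\gamma(t)$. With the notation $F^*u:=(u\circ F)F'$, there are three steps.
\begin{enumerate}
\item The inner products of the functions $t\mapsto e_t(z)$ depend only on $\phi$. Hence, for every $\alpha$ there is $\tilde\alpha$ with $\iota^*\E_{\tilde\gamma}\tilde\alpha=\E_\gamma\alpha$ and $\|\tilde\alpha\|\le\|\alpha\|$ (Lemma~\ref{lem:transfer}).
\item If $I(\gamma)<\infty$, then $\iota^*U_{\tilde\gamma}=\E_\gamma\alpha$ for an explicit $\alpha$ with $\|\alpha\|\le\|\dot\lambda\|$ (Proposition~\ref{prop:forward}).
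\item For any chord, the equation $U_\gamma=\E_\gamma\alpha$ forces $\lambda_t=\int_0^t\alpha_s\,ds$ (Proposition~\ref{prop:recover}).
\end{enumerate}
The first two steps give $U_{\tilde\gamma}=\E_{\tilde\gamma}\tilde\alpha$ with $\|\tilde\alpha\|\le\|\dot\lambda\|$. The third, applied to $\tilde\gamma$, gives $I(\tilde\gamma)\le I(\gamma)$.

\begin{remark}
Several ingredients are borrowed. Hedenmalm and Nieminen \cite{HN} built an isometry from Hadamard's formula for smoothly growing domains. Viklund and Wang \cite{VW2} extended it to foliations by chord-arc Jordan curves and deduced the reversibility of a different functional, the Loewner--Kufarev energy. Their paper is the closest to ours in method.

The expression $R_t$ that we differentiate in Step 2 is a $\kappa\to0$ form of the observable in the coupling of SLE with the Gaussian free field \cite{Dub,MS}; see \cite{VW1} for a finite-energy version of that coupling. In this language, $\frac12\|\alpha\|^2$ is formally a $\rho$-Loewner energy with weights $-4$ at $0^-$ and $0^+$. Identities of the type \eqref{eq:energy} for such energies appear in \cite{Kru,CHW}. Finally, after the change of variable $z\mapsto z^2$, the function $U_\gamma$ is the one whose squared modulus is integrated in \cite[Thm.~1.1]{W2}. We use no result from these papers.
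\end{remark}

Section~\ref{sec:prelim} lists the standard facts we need and describes $f_t$ as $t\to T$. The three steps are carried out in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

From now on, $\gamma$ is an arbitrary chord in $\uhp$ from $0$ to $\infty$, and $\gamma(0):=0$. A tilde marks the objects attached to $\tilde\gamma$.

\subsection{Loewner chains and distortion estimates}

The following facts are standard; see \cite[Ch.~3--4]{Law}. The function $\lambda$ is continuous and $\lambda_0=0$. Let $\Omega_t$ be the complement in $\C$ of $\gamma([0,t])$ and its mirror image in $\R$. For $t>0$, Schwarz reflection extends $f_t$ to a conformal map
\[
f_t:\Omega_t\to\C\setminus[x_t,y_t],\qquad x_t<0<y_t.
\]
The left and right sides of $\gamma((0,t))$ correspond to $(x_t,0)$ and $(0,y_t)$, and $x_t,y_t\to0$ as $t\to0$. The Loewner equation holds on $\Omega_t$ and, for $t>0$, at the two sides $0^\pm$ of the starting point:
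\begin{equation}\label{eq:loewner}
\partial_t(f_t+\lambda_t)=\frac2{f_t},\qquad
\partial_t(x_t+\lambda_t)=\frac2{x_t},\qquad
\partial_t(y_t+\lambda_t)=\frac2{y_t}.
\end{equation}
Consequently, with no regularity assumption on $\lambda$,
\begin{equation}\label{eq:logs}
\partial_t\log f_t'(z)=-\frac2{f_t(z)^2},\qquad
\partial_t\log\big(f_t(z)-f_t(w)\big)=-\frac2{f_t(z)f_t(w)}
\end{equation}
for $z\ne w$. The second formula also holds with $x_t$ or $y_t$ in place of $f_t(w)$.

We use two classical estimates \cite[Ch.~1]{Pom}. The first is Koebe's distortion theorem: given a domain $G$, a point $z_0\in G$ and a compact set $K\subset G$, there is a constant $C$ such that $\sup_K|F'|\le C|F'(z_0)|$ for all univalent $F:G\to\C$. The second says that a univalent map $F:\uhp\to\uhp$ satisfies
\begin{equation}\label{eq:koebe}
\left|\frac{F''(w)}{F'(w)}\right|\le\frac4{\Im w},\qquad
\left|\frac{F'(w)}{F(w)}\right|\le\frac1{\Im w}.
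\end{equation}
These bounds follow from Bieberbach's inequality in the disk of radius $\Im w$ about $w$ and from the Schwarz--Pick lemma, respectively.

\subsection{The limit of the Loewner chain}

Let $H^+$ and $H^-$ be the components of $\uhp\setminus\gamma$ adjacent to $\R_+=(0,\infty)$ and $\R_-=(-\infty,0)$. They are Jordan domains in the sphere. We normalize the conformal maps $\phi:H^\pm\to\uhp$ to fix $0$, $\pm1$ and $\infty$. By reflection, $\phi$ is univalent and zero-free on the simply connected domain $\Omega^\pm$ made up of $H^\pm$, its mirror image and $\R_\pm$. Thus $U_\gamma$ is holomorphic on $\Omega:=\Omega^+\cup\Omega^-$. Note that $\iota$ maps $\Omega^\pm$ onto $\tilde\Omega^\mp$ and that
\begin{equation}\label{eq:conj}
\tilde\phi\circ\iota=\iota\circ\phi .
\end{equation}

\begin{lem}\label{lem:limit}
Let $k_t$ be any one of $f_t$, $f_t-x_t$ and $(f_t-y_t)/\phi$. Then $k_t/k_t(1)\to1$ locally uniformly on $\Omega^+$ as $t\to T$. The same holds on $\Omega^-$, with $x_t$ and $y_t$ exchanged and $k_t(-1)$ in place of $k_t(1)$.
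\end{lem}

\begin{proof}
By symmetry it is enough to treat $\Omega^+$. There $k_t$ is zero-free, and it is positive on $\R_+$. Take the branch of $\arg k_t$ that vanishes on $\R_+$; it is odd under conjugation and bounded by $\pi$ in absolute value. As we approach $\gamma((0,t))$ from $H^+$, the arguments of $f_t$ and $f_t-x_t$ tend to $0$, while those of $f_t-y_t$ and $\phi$ tend to $\pi$. So $\arg k_t$ has boundary value $0$ on $\R_+\cup\gamma((0,t))$. The maximum principle for bounded harmonic functions, which allows finitely many exceptional boundary points, gives
\[
|\arg k_t|\le\arg\big(\phi-\phi(\gamma(t))\big)\qquad\text{on }H^+,
\]
because the right side is nonnegative and equals $\pi$ on $\gamma((t,T))$. Since $\phi(\gamma(t))\to-\infty$, we get $\arg k_t\to0$ locally uniformly on $\Omega^+$. The holomorphic function $\log(k_t/k_t(1))$ has imaginary part $\arg k_t$ and vanishes at $1$, so it also tends to $0$ locally uniformly.
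\end{proof}

In particular, on each of $\Omega^\pm$, suitable affine functions of $f_t$ converge to $\phi$. Taking derivatives, we obtain on $\Omega^+$
\begin{equation}\label{eq:limits}
\frac{f_t'}{f_t}\to0,\qquad
\frac{f_t'}{f_t-x_t}\to0,\qquad
\frac{f_t'}{f_t-y_t}\to\frac{\phi'}{\phi},\qquad
\frac{f_t''}{f_t'}\to\frac{\phi''}{\phi'},
\end{equation}
and likewise on $\Omega^-$ with $x_t$ and $y_t$ exchanged.

\section{Proof of reversibility}\label{sec:proof}

We take the three steps of the overview in order and combine them at the end of the section.

\subsection{An isometry from Hadamard's formula}

For a univalent map $F$ and $z\neq w$, set
\[
B_F(z,w):=\frac{F'(z)F'(w)}{(F(z)-F(w))^2}.
\]
We have $B_{M\circ F}=B_F$ for every M\"obius map $M$. By \eqref{eq:logs},
\[
\partial_tB_{f_t}(z,w)=-2\left(\frac1{f_t(z)}-\frac1{f_t(w)}\right)^2B_{f_t}(z,w)=-2e_t(z)e_t(w).
\]
This is Hadamard's variational formula for a growing slit. In integrated form,
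\begin{equation}\label{eq:hadamard}
2\int_0^te_s(z)e_s(w)\,ds=\frac1{(z-w)^2}-B_{f_t}(z,w),\qquad z\ne w\text{ in }\Omega_t.
\end{equation}

\begin{lem}\label{lem:gram}
For every compact $K\subset\Omega$, the function $t\mapsto\sup_K|e_t|$ lies in $L^2(0,T)$. For $z\ne w$ in $\Omega$,
\begin{equation}\label{eq:gram}
2\int_0^Te_t(z)e_t(w)\,dt=\frac1{(z-w)^2}-
\begin{cases}
B_\phi(z,w)&\text{if $z,w$ lie in the same component},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
Let $t\to T$ in \eqref{eq:hadamard}. If $z$ and $w$ lie in the same component of $\Omega$, then $B_{f_t}(z,w)\to B_\phi(z,w)$ by Lemma~\ref{lem:limit}. Suppose instead that $z\in\Omega^+$ and $w\in\Omega^-$. The same lemma gives $\arg f_t(z)\to0$ and $\arg(-f_t(w))\to0$. Hence $|f_t(z)-f_t(w)|^2\ge|f_t(z)f_t(w)|$ for $t$ near $T$, and by \eqref{eq:limits},
\[
|B_{f_t}(z,w)|\le\left|\frac{f_t'(z)}{f_t(z)}\right|\left|\frac{f_t'(w)}{f_t(w)}\right|\to0 .
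\]
This proves \eqref{eq:gram} with an improper integral on the left. Choosing $z$ nonreal and $w=\bar z$ shows that $\int_0^T|e_t(z)|^2dt<\infty$. Since $e_t$ is the derivative of the univalent function $-1/f_t$, the distortion theorem on $\Omega^\pm$ now gives the first assertion.
\end{proof}

By dominated convergence, the left side of \eqref{eq:gram} is continuous on $\Omega\times\Omega$, and $\E_\gamma\alpha$ is holomorphic on $\Omega$ for every $\alpha\in L^2(0,T)$.

\begin{lem}\label{lem:transfer}
For every $\alpha\in L^2(0,T)$ there is $\tilde\alpha\in L^2(0,\tilde T)$ such that $\|\tilde\alpha\|\le\|\alpha\|$ and $\iota^*\E_{\tilde\gamma}\tilde\alpha=\E_\gamma\alpha$ on $\Omega$.
\end{lem}

\begin{proof}
For $z\in\R\setminus\{0\}$, consider the real vectors $e(z):=(e_t(z))_t\in L^2(0,T)$ and $\iota'(z)\tilde e(\iota(z))\in L^2(0,\tilde T)$. We have $B_\iota(z,w)=(z-w)^{-2}$, and \eqref{eq:conj} gives $B_{\tilde\phi\circ\iota}=B_\phi$ on each component. So \eqref{eq:gram}, together with continuity on the diagonal, shows that the two families have the same inner products. The assignment $e(z)\mapsto\iota'(z)\tilde e(\iota(z))$ therefore extends to a linear isometry $J$ between their closed spans.

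Let $P$ be the orthogonal projection onto the first span, and put $\tilde\alpha:=JP\alpha$. Then $\|\tilde\alpha\|\le\|\alpha\|$ and $\langle\tilde\alpha,Je(z)\rangle=\langle\alpha,e(z)\rangle$. This is the required identity on $\R\setminus\{0\}$, and it extends to $\Omega$ by analytic continuation.
\end{proof}

\subsection{The reversed chord in terms of the forward chain}

Differentiating \eqref{eq:conj} gives $\tilde\phi'(\iota(z))/\iota(z)=-z^3\phi'(z)/\phi(z)^2$. The logarithmic derivative of this equation is
\begin{equation}\label{eq:reversedU}
\iota^*U_{\tilde\gamma}=\frac3z+\frac{\phi''}{\phi'}-2\frac{\phi'}{\phi}.
\end{equation}
The next proposition expresses the right side through the Loewner chain of $\gamma$.

\begin{prop}\label{prop:forward}
Suppose that $I(\gamma)<\infty$, and set
\[
\alpha_t:=\dot\lambda_t-4\beta_t,\qquad\beta_t:=\frac1{x_t}+\frac1{y_t}.
\]
Then $\|\alpha\|\le\|\dot\lambda\|$ and $\E_\gamma\alpha=\iota^*U_{\tilde\gamma}$.
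\end{prop}

\begin{proof}
Write $m:=x+y$, $\ell:=y-x$ and $Q:=-4xy/\ell^2=1-m^2/\ell^2\in(0,1]$. These functions are locally absolutely continuous on $(0,T)$, and \eqref{eq:loewner} gives, almost everywhere,
\[
\dot m=\frac{2m}{xy}-2\dot\lambda,\qquad
\partial_t(\ell^2)=\frac{16}{Q},\qquad
\partial_t\log Q=\frac2{x^2}+\frac2{y^2}+\frac4{xy}-\dot\lambda\beta=2\beta^2-\dot\lambda\beta.
\]
Since $xy<0$, the first equation implies $\partial_t|m|\le2|\dot\lambda|$, so $m_t^2\le4t\int_0^t\dot\lambda^2$. The second implies $\ell_t^2\ge16t$. Therefore $Q_t\to1$ as $t\to0$. The third equation can be written as
\begin{equation}\label{eq:energy}
\alpha^2=\dot\lambda^2+8\,\partial_t\log Q .
\end{equation}
Integrating, we get $\int_0^t\alpha^2=\int_0^t\dot\lambda^2+8\log Q_t\le\|\dot\lambda\|^2$ for all $t<T$, which is the first claim.

For the second claim, consider on $\Omega$ the function
\[
R_t:=\frac{z^3f_tf_t'}{(f_t-x_t)^2(f_t-y_t)^2},
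\]
which tends to $1$ as $t\to0$. By \eqref{eq:loewner} and \eqref{eq:logs},
\[
\partial_t\log R_t=\bigg(\frac2{f_t^2}-\frac{\dot\lambda_t}{f_t}\bigg)-\frac2{f_t^2}+\frac4{x_tf_t}+\frac4{y_tf_t}=-\frac{\alpha_t}{f_t}.
\]
Thus $R_t=\exp(-\int_0^t\alpha_s f_s^{-1}\,ds)$, where $f_s^{-1}$ here means $1/f_s$. Taking the logarithmic derivative in $z$,
\[
\frac3z+\frac{f_t'}{f_t}+\frac{f_t''}{f_t'}-\frac{2f_t'}{f_t-x_t}-\frac{2f_t'}{f_t-y_t}=\int_0^t\alpha_se_s\,ds .
\]
As $t\to T$, the right side tends to $\E_\gamma\alpha$, and the left side tends to \eqref{eq:reversedU} by \eqref{eq:limits}.
\end{proof}

\subsection{Recovering the driving function}

We will apply the last step to $\tilde\gamma$, whose driving function is so far only known to be continuous. Accordingly, it makes no assumption on the energy.

\begin{prop}\label{prop:recover}
If $U_\gamma=\E_\gamma\alpha$ on $\Omega$ for some $\alpha\in L^2(0,T)$, then $\lambda_t=\int_0^t\alpha_s\,ds$ for all $t\in(0,T)$.
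\end{prop}

\begin{proof}
Fix $t$, and define a holomorphic function $h$ on $\C\setminus[x_t,y_t]$ by
\begin{equation}\label{eq:h}
f_t^*h=\frac{f_t''}{f_t'}+\frac{f_t'}{f_t}-\frac1z-\int_0^t\alpha_se_s\,ds\qquad\text{on }\Omega_t.
\end{equation}
At infinity, $f_s(z)=z-\lambda_s+O(1/z)$ uniformly in $s\le t$. It follows that
\begin{equation}\label{eq:c}
h(w)=\frac c{w^2}+O(w^{-3})\quad\text{as }w\to\infty,\qquad c:=\lambda_t-\int_0^t\alpha_s\,ds .
\end{equation}
We deduce $c=0$ from two properties of $h$.

\begin{itemize}
\item \textit{$h$ extends holomorphically to $\C\setminus\{0\}$.}
The chord $\eta(s):=f_t(\gamma(t+s))$ has centered Loewner maps $f_{t+s}\circ F$, where $F$ is the inverse map of $f_t$. Let $\phi_\eta$ be its uniformizing map. Both $\phi$ and $\phi_\eta\circ f_t$ map $H^\pm$ onto $\uhp$ and fix $\infty$, so on each component of $\Omega$ one is an affine function of the other. The chain rule gives
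\[
f_t^*U_\eta=\frac{\phi''}{\phi'}-\frac{f_t''}{f_t'}-\frac{f_t'}{f_t},\qquad
f_t^*\E_\eta(\alpha_{t+\cdot})=\int_t^T\alpha_se_s\,ds .
\]
By the hypothesis, \eqref{eq:h} therefore says that $h=\E_\eta(\alpha_{t+\cdot})-U_\eta$ on $f_t(\Omega)$. The right side is holomorphic in a neighborhood of $\R\setminus\{0\}$, which provides the extension.

\item \textit{$|h(w)|\le C/|\Im w|$ for nonreal $w$, where $C:=6+\|\alpha\|$.}
Since $h(\bar w)=\overline{h(w)}$, we may assume $w\in\uhp$. With $z=F(w)$, equation \eqref{eq:h} reads
\[
h(w)=-\frac{F''(w)}{F'(w)}+\frac1w-\frac{F'(w)}{F(w)}-\frac1{f_t'(z)}\int_0^t\alpha_se_s(z)\,ds .
\]
The first three terms contribute at most $6/\Im w$ by \eqref{eq:koebe}. The last is at most $\|\alpha\|/\Im w$ by the Cauchy--Schwarz inequality, because \eqref{eq:hadamard} at the pair $(z,\bar z)$ gives
\[
2\int_0^t|e_s(z)|^2ds=\frac{|f_t'(z)|^2}{4(\Im w)^2}-\frac1{4(\Im z)^2}.
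\]
\end{itemize}

By the first property and \eqref{eq:c}, for every $r>0$,
\[
c=\frac1{2\pi i}\oint_{|w|=r}\Big(w-\frac{r^2}w\Big)h(w)\,dw .
\]
On this circle, $w-r^2/w=2i\Im w$. The second property thus gives $|c|\le2Cr$, and we let $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\varphi$ maps $(D;a,b)$ to $(\uhp;0,\infty)$, then $\iota\circ\varphi$ maps $(D;b,a)$ to $(\uhp;0,\infty)$. So we must show that $I(\tilde\gamma)=I(\gamma)$ for every chord $\gamma$ in $\uhp$ from $0$ to $\infty$. As $\gamma\mapsto\tilde\gamma$ is an involution, it suffices to prove $I(\tilde\gamma)\le I(\gamma)$, and we may assume $I(\gamma)<\infty$.

Take $\alpha$ from Proposition~\ref{prop:forward} and then $\tilde\alpha$ from Lemma~\ref{lem:transfer}. We have $\iota^*U_{\tilde\gamma}=\E_\gamma\alpha=\iota^*\E_{\tilde\gamma}\tilde\alpha$, so $U_{\tilde\gamma}=\E_{\tilde\gamma}\tilde\alpha$. By Proposition~\ref{prop:recover}, the driving function of $\tilde\gamma$ is absolutely continuous with derivative $\tilde\alpha$. Hence
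\[
I(\tilde\gamma)=\tfrac12\|\tilde\alpha\|^2\le\tfrac12\|\alpha\|^2\le\tfrac12\|\dot\lambda\|^2=I(\gamma).\qedhere
\]
\end{proof}

{\small
\begin{thebibliography}{Wan19b}

\bibitem[CHW26]{CHW} M.~Chen, C.~Huang and H.~Wu. Multi-time Loewner energy: rate function for large deviation. arXiv:2602.20642, 2026.

\bibitem[Dub09]{Dub} J.~Dub\'edat. SLE and the free field: partition functions and couplings. \textit{J. Amer. Math. Soc.} 22, 2009.

\bibitem[FS17]{FS} P.~K. Friz and A.~Shekhar. On the existence of SLE trace: finite energy drivers and non-constant $\kappa$. \textit{Probab. Theory Related Fields} 169, 2017.

\bibitem[HN14]{HN} H.~Hedenmalm and P.~J. Nieminen. The Gaussian free field and Hadamard's variational formula. \textit{Probab. Theory Related Fields} 159, 2014.

\bibitem[Kru24]{Kru} E.~Krusell. The $\rho$-Loewner energy: large deviations, minimizers, and alternative descriptions. arXiv:2410.08969, 2024.

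\bibitem[Law05]{Law} G.~F. Lawler. \textit{Conformally Invariant Processes in the Plane}. American Mathematical Society, 2005.

\bibitem[MS16]{MS} J.~Miller and S.~Sheffield. Imaginary geometry I: interacting SLEs. \textit{Probab. Theory Related Fields} 164, 2016.

\bibitem[PW24]{PW} E.~Peltola and Y.~Wang. Large deviations of multichordal SLE$_{0+}$, real rational functions, and zeta-regularized determinants of Laplacians. \textit{J. Eur. Math. Soc.} 26, 2024.

\bibitem[Pom92]{Pom} Ch.~Pommerenke. \textit{Boundary Behaviour of Conformal Maps}. Springer, 1992.

\bibitem[Sun25]{Sung} J.~Sung. A deterministic proof of Loewner energy reversibility via local reversals. \textit{Ann. Fenn. Math.} 50:371--387, 2025. arXiv:2407.21769.

\bibitem[VW20]{VW1} F.~Viklund and Y.~Wang. Interplay between Loewner and Dirichlet energies via conformal welding and flow-lines. \textit{Geom. Funct. Anal.} 30, 2020. arXiv:1903.08525.

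\bibitem[VW24]{VW2} F.~Viklund and Y.~Wang. The Loewner--Kufarev energy and foliations by Weil--Petersson quasicircles. \textit{Proc. Lond. Math. Soc.} 128, 2024. arXiv:2012.05771.

\bibitem[Wan19a]{W1} Y.~Wang. The energy of a deterministic Loewner chain: reversibility and interpretation via SLE$_{0+}$. \textit{J. Eur. Math. Soc.} 21, 2019. arXiv:1601.05297.

\bibitem[Wan19b]{W2} Y.~Wang. Equivalent descriptions of the Loewner energy. \textit{Invent. Math.} 218, 2019. arXiv:1802.01999.

\bibitem[Wan26]{W3} Y.~Wang. Behind the equivalent descriptions of the Loewner energy. arXiv:2611.24774, 2026.

\bibitem[Zha08]{Zhan} D.~Zhan. Reversibility of chordal SLE. \textit{Ann. Probab.} 36:1472--1494, 2008.

\end{thebibliography}
}

\end{document}
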